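\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithm}
\usepackage{algpseudocode}

\allowdisplaybreaks[4]
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Linear Convergence and Optimal Sample Complexity of Single-loop Policy Gradient Primal-dual Methods for Risk-constrained LQRs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Policy gradient primal-dual methods converge globally for the risk-constrained linear quadratic regulator (RC-LQR), but their known rates are sublinear and rely on an inner loop that minimizes the Lagrangian. In this paper, we study the iteration that takes one policy step per multiplier step, for any number of convex quadratic constraints. With the natural policy gradient and small stepsizes of any fixed ratio, we prove that the last iterate converges linearly from every stabilizing policy whenever a saddle point exists. The vanilla gradient and Gauss-Newton updates also converge linearly under Slater's condition if the dual stepsize is small relative to the primal one, and we construct periodic orbits to show that they need this restriction. In the sample-based setting, we find an exactly feasible and $\epsilon$-optimal policy with probability $1-\delta$ from $\mathcal{O}(\epsilon^{-2}\log(1/\delta))$ steps of one trajectory, using only observed costs and a finite fourth moment of the noise. A lower bound shows that this order is optimal.
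\end{abstract}

\begin{IEEEkeywords}
Risk-constrained LQR, policy optimization, primal-dual method, linear convergence, sample complexity.
\end{IEEEkeywords}

\section{Introduction}

Policy optimization (PO) designs a controller by gradient steps on its closed-loop cost, and can therefore be run without a dynamical model. Its theory is well developed for the linear quadratic regulator (LQR). Despite non-convexity, gradient methods converge linearly \cite{fazel}, and $\widetilde{\mathcal{O}}(1/\epsilon)$ samples suffice for an $\epsilon$-optimal gain \cite{ju,lixie}.

Less is known in the presence of constraints. The risk-constrained LQR (RC-LQR) \cite{tsiamis,zhaoinf} guards against rare large disturbances by bounding the predictive variance of the state cost. Zhao, You and Ba\c{s}ar \cite{zyb} proved strong duality for this problem and gave a policy gradient primal-dual method. Their model-based result \cite[Theorem 4]{zyb} bounds the dual gap of the averaged multiplier by $\mathcal{O}(k^{-1/2})$ after $k$ exact minimizations of the Lagrangian. Their sample-based result \cite[Theorem 6]{zyb} assumes bounded noise, and its bound does not tend to zero.

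Zhao and You \cite{zhaoyou} extended strong duality to several constraints, and obtained a dual rate $\mathcal{O}(k^{-1/2})$ up to a bias from the inner loop. Talebi and Li \cite{talebi} gave a nested method with a sublinear rate for an ergodic risk constraint. Li and Malikopoulos \cite{limal} proved asymptotic convergence of an actor-critic method, which uses three time scales and a projection onto a convex set of stabilizing policies containing the optimum. With a known model, a single multiplier can also be found by bisection \cite{zyb}. These results leave two questions open. Does the basic iteration, with one policy step per multiplier step, converge linearly? How many samples does the RC-LQR require?

We address both questions, for any number of convex quadratic constraints.
\begin{itemize}
\item[(a)] With the natural policy gradient, the last iterate converges linearly for \emph{every} ratio of the two stepsizes (Theorem \ref{th:npg}). Beyond standard conditions on the system, we only assume that a saddle point exists, which is necessary. We use no regularization, projection of the policy, bound on the multipliers, independence of the constraints or strict complementarity.
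\item[(b)] All three updates of \cite{zyb} converge linearly under Slater's condition if the ratio is small (Theorem \ref{th:small}). For the vanilla gradient and Gauss-Newton updates, the extension to every ratio is false (Theorem \ref{th:cycle}).
\item[(c)] The sample complexity of finding a feasible $\epsilon$-optimal policy with probability $1-\delta$ is $\Theta(\epsilon^{-2}\log(1/\delta))$ (Theorems \ref{th:upper} and \ref{th:lower}). The upper bound needs only the fourth moment of the noise, which is already required to define the risk.
\end{itemize}
The constants depend on the problem and on the initial point, and we do not try to optimize them.

Result (a) contrasts with the theory of constrained Markov decision processes (CMDPs). For finite CMDPs, the natural policy gradient primal-dual method converges on average \cite{ding20}, but its iterates can oscillate \cite{lu}. Single-loop last-iterate guarantees modify the method, either by optimism, which gives a linear rate \cite{ding23}, or by regularization, which gives sublinear rates \cite{ding23,montenegro,lu}. For continuous CMDPs with bounded rewards, the regularized method of Rozada et al.\ \cite{rozada} takes $\widetilde{\mathcal{O}}(\epsilon^{-6})$ iterations. Regret bounds for a different, chance-constrained LQR are given in \cite{hutchinson}.

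Our proofs borrow several ideas. Measuring the distance to the optimal policy under the optimal state distribution follows \cite{ding20,rozada}. Dual error bounds based on Hoffman's theorem are known in convex optimization, e.g., \cite{necoara}. The potential for Theorem \ref{th:small} is of the type used in \cite{yang}, and the median of means goes back to \cite{nemirovski}. The main additional ingredient in (a) is a second potential, which keeps the policy away from the stability boundary and also produces the linear rate.

Section \ref{sec:prob} states the problem. Section \ref{sec:pd} introduces the iteration and the properties of the Lagrangian. Sections \ref{sec:mb} and \ref{sec:mf} treat the model-based and sample-based settings, and Section \ref{sec:conc} concludes. The longer proofs are in five appendices.

\section{Problem Formulation}\label{sec:prob}

We consider the system
\begin{equation}\label{sys}
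x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\R^n,\ u_t\in\R^m,
\end{equation}
where $\{w_t\}$ is i.i.d.\ with mean $\bar w$ and covariance $W$. The stage cost is $c_0(x,u)=x^\top Qx+u^\top Ru$. The following assumption is in force throughout.

\begin{assum}\label{as:basic}
$Q\geq0$, $R>0$ and $W>0$. Moreover, $(A,B)$ is stabilizable and $(A,Q^{1/2})$ is detectable.
\end{assum}

A policy $X=[K,l]$ applies $u=-Kx+l=-Xy$, where $y=[x^\top,-1]^\top$. Let $\cS$ be the open set of policies for which $A-BK$ is Schur stable. For $X\in\cS$, let $\E_X$ be the expectation under the stationary distribution and let $\Phi_X=\E_X[yy^\top]>0$. We study the problem
\begin{equation}\label{prob}
\begin{aligned}
\mathop{\text{minimize}}_{X\in\cS}\quad &J(X):=\E_X[c_0(x,u)]\\
\text{subject to}\quad &g_i(X):=\E_X[c_i(x,u)]\leq0,\quad i=1,\dots,q,
\end{aligned}
\end{equation}
where each $c_i$ is a convex polynomial of degree at most two. We write $g=[g_1,\dots,g_q]^\top$.

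The RC-LQR requires the long-run average of the one-step predictive variance of $x_t^\top Qx_t$ to be at most $\rho$. It has an optimal affine policy \cite{zhaoinf}, and by \cite[Section II]{zyb} it is the case $q=1$ of \eqref{prob} with
\begin{equation}\label{risk}
c_1(x,u)=4x^\top QWQx+4x^\top QM_3-\bar\rho,\qquad \bar\rho=\rho-m_4+4\tr\{(WQ)^2\}.
\end{equation}
Here $M_3=\E[\tilde w\tilde w^\top Q\tilde w]$ and $m_4=\operatorname{Var}(\tilde w^\top Q\tilde w)$ with $\tilde w=w_t-\bar w$. The cost-constrained LQR of \cite{zhaoyou} corresponds to $\bar w=0$, $W=I$ and costs without linear terms.

We denote the Euclidean and Frobenius norms by $\|\cdot\|$ and the least eigenvalue by $\underline\sigma(\cdot)$. For $\Phi>0$, let $\langle Y,Z\rangle_\Phi=\tr\{Y\Phi Z^\top\}$, with norm $\|\cdot\|_\Phi$; the subscript is omitted if $\Phi=I$. The positive constants $C$ and $\gamma$ may change from line to line. We often use that a smooth map on an open set is Lipschitz, and has a quadratically bounded Taylor remainder, on each compact subset.

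\section{Single-loop Primal-dual Methods for the Risk-constrained LQR}\label{sec:pd}

In this section, we introduce the iteration, collect the properties of the Lagrangian, and prove an error bound for the multipliers.

\subsection{Overview of the Method}

For $\mu\in\R^q_+$, define
$$\cL(X,\mu)=J(X)+\mu^\top g(X),\qquad D(\mu)=\inf_{X\in\cS}\cL(X,\mu).$$
The next lemma is the cost difference identity of \cite{fazel} and \cite[Lemma 7]{zyb}. Appendix \ref{ap:basic} proves it for our class of costs.

\begin{lemma}\label{lem:diff}
For $i=0,\dots,q$, there are smooth matrix functions $G_i,H_i$ on $\cS$, with $H_i\geq0$ and $H_0\geq R$, such that for all $X,X'\in\cS$,
$$
\E_{X'}[c_i]-\E_X[c_i]=\langle G_i(X)+H_i(X)(X'-X),\,X'-X\rangle_{\Phi_{X'}}.
$$
\end{lemma}

Let $G(X,\mu)=G_0(X)+\sum_{i\geq1}\mu_iG_i(X)$, and define $H(X,\mu)\geq R$ in the same way. Then $\nabla_X\cL=G\Phi_X$. We study the Arrow--Hurwicz iteration
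\begin{equation}\label{iter}
X^{k+1}=X^k-\eta\,\Gamma(X^k,\mu^k),\qquad \mu^{k+1}=[\mu^k+\zeta\,g(X^{k+1})]_+,
\end{equation}
started from any $X^0\in\cS$ and $\mu^0\geq0$. The direction is one of the three in \cite{zyb}:
\begin{align*}
\textbf{Policy Gradient (PG):}\quad&\Gamma=G\Phi_X,\\
\textbf{Natural PG (NPG):}\quad&\Gamma=G,\\
\textbf{Gauss-Newton (GN):}\quad&\Gamma=H^{-1}G.
\end{align*}
We call $\tau=\zeta/\eta$ the stepsize ratio.

\subsection{Coercivity and One-point Monotonicity of the Lagrangian}

The following version of \cite[Lemma 3]{zyb} is uniform in $\mu$ and needs only detectability. It is also proved in Appendix \ref{ap:basic}.

\begin{lemma}[{\bf Coercivity}]\label{lem:coer}
The sublevel sets of $J$ are compact subsets of $\cS$, and $\|g\|\leq C(1+J)$ on $\cS$. For $\mu$ in a bounded subset of $\R^q_+$, we have $\cL(X,\mu)\geq J(X)/2-C$ on $\cS$.
\end{lemma}

Hence $\cL(\cdot,\mu)$ has a minimizer $X_\mu$. By Lemma \ref{lem:diff}, it is the only zero of $G(\cdot,\mu)$, and for all $X,X'\in\cS$,
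\begin{align}
\cL(X,\mu)-D(\mu)&\geq\underline\sigma(R)\|X-X_\mu\|_{\Phi_X}^2,\label{qg}\\
\langle G(X,\mu),X-X'\rangle_{\Phi_{X'}}&\geq\cL(X,\mu)-\cL(X',\mu)+\underline\sigma(R)\|X-X'\|^2_{\Phi_{X'}}.\label{mon}
\end{align}
The inner product in \eqref{mon} depends on neither $X$ nor $\mu$. Thus, relative to one fixed policy $X'$, the natural gradient behaves like the gradient of a strongly convex function.

\begin{lemma}\label{lem:lip}
On a bounded subset of $\R^q_+$, the map $\mu\mapsto X_\mu$ is Lipschitz with values in a compact subset of $\cS$, and $\cL(X,\mu)-D(\mu)\leq C\|G(X,\mu)\|^2$ for all $X\in\cS$.
\end{lemma}
\begin{proof}
Compactness follows from Lemma \ref{lem:coer} and $D(\mu)\leq\cL(X^0,\mu)$. Take $X'=X_\mu$ in \eqref{mon}. The Cauchy--Schwarz inequality gives first $\|X-X_\mu\|\leq C\|G(X,\mu)\|$ and then the last claim. Since $G(X_{\mu'},\mu')=0$, it also follows that
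$$\|X_{\mu'}-X_\mu\|\leq C\|G(X_{\mu'},\mu)-G(X_{\mu'},\mu')\|\leq C\|\mu'-\mu\|.$$
\end{proof}

Since $D(\mu)\leq\cL(X_{\mu'},\mu)$, and likewise with $\mu$ and $\mu'$ exchanged, we have
\begin{equation}\label{dual}
g(X_{\mu'})^\top(\mu'-\mu)\leq D(\mu')-D(\mu)\leq g(X_\mu)^\top(\mu'-\mu).
\end{equation}
In particular, $D$ is differentiable with gradient $g(X_\mu)$.

\subsection{Strong Duality and a Dual Error Bound}

A pair $(X^*,\mu^*)\in\cS\times\R^q_+$ is a \emph{saddle point} if
$$G(X^*,\mu^*)=0,\qquad g(X^*)\leq0,\qquad \mu^{*\top}g(X^*)=0.$$
In this case, \eqref{qg} shows that $X^*$ is the unique solution of \eqref{prob} and that $J^*:=J(X^*)=\max_{\mu\geq0}D(\mu)$.

\begin{assum}[{\bf Slater's condition}]\label{as:slater}
There are $\widetilde X\in\cS$ and $a>0$ with $g_i(\widetilde X)\leq-a$ for all $i$.
\end{assum}

Under Assumption \ref{as:slater}, $D(\mu)\leq J(\widetilde X)-a\|\mu\|$. So $D$ has a maximizer $\mu^*$, and the first-order conditions say that $(X_{\mu^*},\mu^*)$ is a saddle point. This is the strong duality of \cite{zyb,zhaoyou}. Lemma \ref{lem:diff} then gives
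\begin{equation}\label{mfcq}
g_i(X^*)+\langle G_i(X^*),\widetilde X-X^*\rangle_{\Phi_{\widetilde X}}\leq-a,\qquad i=1,\dots,q.
\end{equation}

Whenever a saddle point exists, we write $g^*=g(X^*)$, $\Phi^*=\Phi_{X^*}$ and $s(\mu)=-\mu^\top g^*\geq0$. The optimal multiplier need not be unique. However, $G$ is affine in $\mu$, so the optimal multipliers form a polyhedron
$$\cM=\{\nu\geq0\mid G(X^*,\nu)=0,\ s(\nu)=0\}.$$
Let $d(\mu)$ be the distance from $\mu$ to $\cM$.

\begin{lemma}[{\bf Dual error bound}]\label{lem:eb}
If a saddle point exists, then there is $h>0$ such that
\begin{equation}\label{eb}
d(\mu)\leq h\,(\|G(X^*,\mu)\|+s(\mu)),\qquad\forall\mu\geq0,
\end{equation}
and $d(\mu)^2\leq C(J^*-D(\mu))$ on bounded subsets of $\R^q_+$. If $q=1$ and Assumption \ref{as:slater} holds, one can take $h=\max\{1,\|(\widetilde X-X^*)\Phi_{\widetilde X}\|\}/a$.
\end{lemma}
\begin{proof}
By Hoffman's theorem \cite{hoffman}, the distance to the nonempty solution set of finitely many linear equations and inequalities is at most a constant times their violation. This is \eqref{eb}. On bounded sets, \eqref{qg} and $G(X_\mu,\mu)=0$ give
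$$
J^*-D(\mu)=s(\mu)+\cL(X^*,\mu)-D(\mu)\geq s(\mu)+\gamma\|X^*-X_\mu\|^2\geq\gamma\,(s(\mu)^2+\|G(X^*,\mu)\|^2),
$$
which proves the second claim. If $q=1$, then $G(X^*,\mu)=(\mu-\mu^*)G_1(X^*)$ and $s(\mu)=|\mu-\mu^*||g^*|$. Multiplying \eqref{mfcq} by $|\mu-\mu^*|$ gives the stated $h$.
\end{proof}

\section{Single-loop Primal-dual Algorithm for the Model-based Setting}\label{sec:mb}

In this section, $\Gamma$ and $g$ are computed from the model. We determine which of the three updates converge for every stepsize ratio.

\subsection{The NPG Update with an Arbitrary Stepsize Ratio}

\begin{theo}[{\bf Global linear convergence}]\label{th:npg}
Suppose that a saddle point exists. For any $X^0\in\cS$, $\mu^0\geq0$ and $\tau>0$, there are $\bar\eta,\gamma,C>0$ with the following property. If $0<\eta\leq\bar\eta$ and $\zeta=\tau\eta$, then all policies generated by \eqref{iter} with the NPG update are stabilizing, and
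\begin{equation}\label{rate}
\|X^k-X^*\|^2+d(\mu^k)^2\leq Ce^{-\gamma\zeta k},\qquad\forall k\geq0.
\end{equation}
\end{theo}

The proof is in Appendix \ref{ap:npg}. It follows that both $|J(X^k)-J^*|$ and the constraint violation fall below $\epsilon$ after $\mathcal{O}(\log(1/\epsilon))$ gradient evaluations in total. The hypothesis cannot be weakened: if \eqref{iter} converges in $\cS\times\R^q_+$, then its limit is a fixed point and hence a saddle point. The theorem covers equality constraints on the mean state, for which Slater's condition fails and $\cM$ is unbounded.

\subsection{The PG and GN Updates}

For a small ratio, all three updates converge. We allow errors in the iteration, as needed in Section \ref{sec:mf}. The proof is in Appendix \ref{ap:small}.

\begin{theo}\label{th:small}
Let Assumption \ref{as:slater} hold, and consider any of the three updates. For any $X^0\in\cS$ and $\mu^0\geq0$, there are $\bar\eta,\bar\tau,\gamma,C>0$ and a compact set $\cK\subset\cS\times\R^q_+$ with the following property. Let $0<\eta\leq\bar\eta$ and $0<\tau\leq\bar\tau$, and let $\Gamma$ and $g$ in \eqref{iter} be evaluated with errors of norm at most $\xi\geq0$, where $\xi^2\leq\gamma\tau$. Then the iterates stay in $\cK$, and
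$$\|X^k-X^*\|^2+d(\mu^k)^2\leq C(e^{-\gamma\zeta k}+\xi^2/\tau),\qquad\forall k\geq0.$$
\end{theo}

The restriction on $\tau$ cannot be removed, as the continuous-time limit of \eqref{iter} shows.

\begin{theo}[{\bf Periodic orbits}]\label{th:cycle}
Fix $\tau>0$ and either the PG or the GN update. There is an instance of \eqref{prob} satisfying Assumptions \ref{as:basic} and \ref{as:slater} for which
\begin{equation}\label{flow}
\dot X=-\Gamma(X,\mu),\qquad\dot\mu=\tau g(X)
\end{equation}
has a periodic solution with $X(t)\in\cS$ nonconstant and $\mu(t)>0$. Consequently, Theorem \ref{th:npg} is false for both updates.
\end{theo}

Appendix \ref{ap:cycle} constructs the instances. The GN instance is explicit. The PG instance is built from a pair of Schur polynomials that cannot be brought together while their difference keeps its direction.

\section{Single-loop Primal-dual Algorithm for the Sample-based Setting}\label{sec:mf}

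We now let $A$, $B$ and $\bar w$ be unknown. The learner controls one trajectory of \eqref{sys} from a fixed $x_0$, without resets. At each step it selects an affine policy and observes the stage costs $c_i(x_t,u_t)$, $i=0,\dots,q$. These are the quantities whose infinite time averages form the oracle of \cite{zyb}.

\begin{assum}\label{as:moment}
$\E\|w_t\|^4<\infty$.
\end{assum}

\subsection{Policy Evaluation under Heavy-tailed Noise}

The procedure $\mathrm{Eval}(X,T,N)$ applies $X$ for $N$ consecutive blocks of $T$ steps. For each $i$, it returns the median of the $N$ block averages of $c_i$. The blocks are dependent, but the usual guarantee survives; see Appendix \ref{ap:upper}.

\begin{lemma}\label{lem:eval}
For each compact $\mathcal{X}\subset\cS$, there are $T_0$ and $b$ with the following property. Suppose that $\mathrm{Eval}(X,T,N)$ starts from a state $x$, with $X\in\mathcal{X}$ and $T\geq T_0$. Under Assumption \ref{as:moment}, it estimates all $\E_X[c_i]$ within $b/\sqrt T$, except with probability $(q+1)(1+\|x\|^4)e^{-N}$. Its final state $x'$ satisfies $\E\|x'\|^4\leq b+\|x\|^4/2$.
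\end{lemma}

\subsection{A Sample-based Primal-dual Algorithm}

Gradients are more expensive to estimate from costs than values are. Algorithm \ref{alg} therefore runs \eqref{iter} only to accuracy $\sqrt\epsilon$. On a ball of that radius, an affine model has error $\mathcal{O}(\epsilon)$ provided that its constant term does. So one accurate evaluation and one linearized step finish the computation.

\begin{algorithm}[t]
\caption{The sample-based single-loop algorithm}\label{alg}
\begin{algorithmic}[1]
\Require $X^0\in\cS$, $\mu^0\geq0$, tolerances $\epsilon,\delta$, stepsizes $\eta,\zeta$, constants $b_1,b_2,b_3$.
\State Set $T=\lceil\epsilon^{-3/2}\rceil$, $N=\lceil\log(1/(\epsilon\delta))\rceil$ and $\bar k=\lceil\log^2(1/\epsilon)\rceil$.
\For{$k=0,\dots,\bar k-1$}
\State Estimate the gradients of $J,g_1,\dots,g_q$ at $X^k$ by coordinatewise central differences of $\mathrm{Eval}(\cdot,T,N)$ with increment $\epsilon^{1/4}$.
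\State Perform \eqref{iter} with the PG update, estimating $g(X^{k+1})$ by $\mathrm{Eval}(X^{k+1},T,N)$.
\EndFor
\State At $\widehat X=X^{\bar k}$, obtain gradient estimates $\widehat\nabla_0,\dots,\widehat\nabla_q$ as in Step 3.
\State Obtain $\widehat v_0,\dots,\widehat v_q$ from $\mathrm{Eval}(\widehat X,\lceil\epsilon^{-2}\rceil,\lceil\log(b_3/\delta)\rceil)$, and set $\ell_i(X)=\widehat v_i+\langle\widehat\nabla_i,X-\widehat X\rangle$.
\Ensure A minimizer $X^{\rm out}$ of $\ell_0(X)$ subject to $\|X-\widehat X\|\leq b_1\sqrt\epsilon$ and $\ell_i(X)\leq-b_2\epsilon$, $i=1,\dots,q$ (or $\widehat X$ if there is none).
\end{algorithmic}
\end{algorithm}

\begin{theo}[{\bf Sample complexity}]\label{th:upper}
Under Assumptions \ref{as:slater} and \ref{as:moment}, there are positive $\eta,\zeta,b_1,b_2,b_3,\epsilon_0,C$, depending only on the problem and on $(x_0,X^0,\mu^0)$, such that the following holds for all $0<\epsilon\leq\epsilon_0$ and $0<\delta\leq1/2$. Algorithm \ref{alg} uses at most $C\epsilon^{-2}\log(1/\delta)$ steps of \eqref{sys}. With probability at least $1-\delta$, every policy it applies is stabilizing, and
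$$X^{\rm out}\in\cS,\qquad g(X^{\rm out})\leq0,\qquad J(X^{\rm out})\leq J^*+C\epsilon.$$
\end{theo}

The proof is in Appendix \ref{ap:upper}. Replacing $\epsilon$ by $\epsilon/C$ gives an $\epsilon$-optimal policy with the same order of complexity.

\subsection{A Matching Lower Bound}

\begin{theo}\label{th:lower}
Consider the scalar RC-LQR problems with $A=0$, $B=Q=R=1$, $\rho=6$ and $w_t\sim\mathcal{N}(\bar w,1)$, where $\bar w\in[4,5]$ is unknown. Let $0<\epsilon\leq1$ and $0<\delta<1/4$. Suppose that an algorithm observes the states, applies arbitrary inputs for $T$ steps, and for every $\bar w$ returns a feasible $X$ with $J(X)\leq J^*+\epsilon$ with probability at least $1-\delta$. Then
$$T\geq2\epsilon^{-2}\log(1/(4\delta)).$$
\end{theo}
\begin{proof}
By \eqref{risk}, the constraint is $\E_X[x^2]\leq2$. Under $X=[K,l]$ with $|K|<1$, the state has mean $\bar x=(l+\bar w)/(1+K)$ and variance at least $1$, and the input has mean $\bar x-\bar w$. A feasible policy thus has $\bar x\leq1$ and
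$$J(X)\geq1+\bar x^2+(\bar x-\bar w)^2\geq2+(\bar w-1)^2+4(1-\bar x).$$
The policy $[0,1-\bar w]$ shows that $J^*=2+(\bar w-1)^2$. Hence a feasible $\epsilon$-optimal policy has $1-\epsilon/4\leq\bar x\leq1$. This places $\bar w=(1+K)\bar x-l$ in an interval of length at most $\epsilon/2$ determined by $X$. So no output is correct for both $\bar w=4$ and $\bar w=4+\epsilon$.

Let $P,P'$ be the laws of the interaction in these two cases. By the chain rule, their Kullback--Leibler divergence is $T\epsilon^2/2$. The Bretagnolle--Huber inequality \cite[Lemma 2.6]{tsybakov} states that $P(E)+P'(E^c)\geq\frac12e^{-\mathrm{KL}(P,P')}$ for every event $E$. Taking $E$ to be the event that the output is incorrect for $\bar w=4$ gives $2\delta\geq\frac12e^{-T\epsilon^2/2}$.
\end{proof}

On this family, Theorem \ref{th:upper} holds with a single choice of constants. Indeed, $\widetilde X=[0,-9/2]$ satisfies Assumption \ref{as:slater} with $a=3$ for every $\bar w$, Lemma \ref{lem:eb} gives $h$ explicitly, and the remaining constants come from bounds on continuous functions of $(X,\mu,\bar w)$ over compact sets. The two bounds therefore match in both $\epsilon$ and $\delta$. In particular, the risk constraint raises the order $\widetilde{\mathcal{O}}(1/\epsilon)$ of the LQR \cite{ju,lixie} to $\epsilon^{-2}$.

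\section{Concluding Remarks}\label{sec:conc}

We have shown that the primal-dual method for constrained LQRs converges linearly without an inner loop, and that among the three standard updates only the NPG does so for every stepsize ratio. We have also determined how the sample complexity depends on accuracy and confidence.

Three points are not settled here. The periodic orbits use several constraints, so it remains open whether the PG and GN updates can fail under the single constraint \eqref{risk}. The optimal dependence on the dimension and conditioning is unknown. Finally, as in \cite{zyb}, evaluating the stage cost \eqref{risk} presupposes the moments $W$, $M_3$ and $m_4$.

\appendices

\section{Proofs of the Lemmas in Section \ref{sec:pd}}\label{ap:basic}

\subsection{Proof of Lemma \ref{lem:diff}}

The transition operator of the closed loop acts on the polynomials of degree at most two, modulo constants. Its eigenvalues there are those of $A-BK$ and their pairwise products, so none equals $1$. Hence there is a unique such polynomial $V_X$, smooth in $X$, with $V_X(0)=0$ and
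\begin{equation}\label{poisson}
c_i(x,-Xy)-\E_X[c_i]=V_X(x)-\E_w[V_X(Ax-BXy+w)].
\end{equation}
Its Hessian solves a Lyapunov equation with a positive semi-definite source term, so $V_X$ is convex. The quadratic function
$$\mathcal{A}(x,u)=c_i(x,u)-\E_X[c_i]+\E_w[V_X(Ax+Bu+w)]-V_X(x)$$
vanishes when $u=-Xy$. It can therefore be written as
$$\mathcal{A}(x,-Xy-v)=v^\top G_iy+v^\top H_iv,\qquad 2H_i=\nabla^2_uc_i+B^\top(\nabla^2V_X)B.$$
Let $v=(X'-X)y$ and apply $\E_{X'}$. The two terms in $V_X$ cancel by stationarity, and the identity follows.

\subsection{Proof of Lemma \ref{lem:coer}}

By detectability, there is $Y$ such that $A-YQ^{1/2}$ is a contraction in some norm. Write
$$x_{t+1}=(A-YQ^{1/2})x_t+YQ^{1/2}x_t+Bu_t+w_t.$$
Minkowski's inequality in that norm, stationarity and $R>0$ give $\E_X[\|x\|^2+\|u\|^2]\leq C(1+J(X))$. This bounds $\|g\|$. Each $c_i$ lies above an affine function, so $g_i\geq-C\sqrt{1+J}$, which gives the bound on $\cL$.

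On a sublevel set of $J$, the state covariance $\Sigma_K\geq W$ is therefore bounded. So are $K$ and $l$, since $\tr\{KWK^\top\}\leq\E_X\|u\|^2$ and $l=\E_X[u+Kx]$. Any limit point $(X,\Sigma)$ of the pairs $(X,\Sigma_K)$ satisfies $\Sigma\geq0$ and $\Sigma=W+(A-BK)\Sigma(A-BK)^\top$. As $W>0$, this forces $X\in\cS$. Compactness follows from the continuity of $J$.

\section{Proof of Theorem \ref{th:npg}}\label{ap:npg}

For $\nu\in\cM$, define $F_\nu(X)=\cL(X,\nu)-J^*\geq0$ and the two potentials
$$
\Psi_\nu=\frac\tau2\|X-X^*\|^2_{\Phi^*}+\frac12\|\mu-\nu\|^2,\qquad U=\cL(X,\mu)-J^*+2s(\mu).
$$
A superscript $+$ denotes the value after one step from $(X,\mu)$. Let $G=G(X,\mu)$, $\Delta_g=g(X^+)-g^*$ and $\Delta_\mu=\mu^+-\mu$.

\subsection{One-step Inequalities}

\begin{lemma}\label{lem:step}
If $X,X^+\in\cS$ and $\eta H(X,\mu)\leq I/2$, then
\begin{align}
U^+-U&\leq-\tfrac\eta2\|G\|^2_{\Phi_{X^+}}+\zeta\|\Delta_g\|^2,\label{stepU}\\
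\Psi_\nu^+-\Psi_\nu&\leq-\zeta F_\nu(X^+)-\zeta s(\mu^+)-\tfrac14\|\Delta_\mu\|^2+\tfrac{\zeta\eta}2\|G\|^2_{\Phi^*}+\zeta^2\|\Delta_g\|^2.\label{stepV}
\end{align}
\end{lemma}
\begin{proof}
Lemma \ref{lem:diff} and the projection property give
\begin{align}
&\cL(X^+,\mu)-\cL(X,\mu)\leq-\tfrac\eta2\|G\|^2_{\Phi_{X^+}},\label{descent}\\
&(\zeta g(X^+)-\Delta_\mu)^\top(\mu^+-\lambda)\geq0,\qquad\forall\lambda\geq0.\label{proj}
\end{align}
By \eqref{proj} with $\lambda=\mu$, the dual step changes $U$ by
$$(g(X^+)-2g^*)^\top\Delta_\mu=(2\Delta_g-g(X^+))^\top\Delta_\mu\leq2\Delta_g^\top\Delta_\mu-\|\Delta_\mu\|^2/\zeta\leq\zeta\|\Delta_g\|^2.$$
This proves \eqref{stepU}.

By \eqref{mon} with $X'=X^*$ and by \eqref{descent},
$$\langle G,X-X^*\rangle_{\Phi^*}\geq\cL(X^+,\mu)-\cL(X^*,\mu)=F_\nu(X^+)+\Delta_g^\top(\mu-\nu).$$
Thus the first term of $\Psi_\nu$ changes by at most
$$-\zeta F_\nu(X^+)-\zeta\Delta_g^\top(\mu-\nu)+\tfrac{\zeta\eta}2\|G\|^2_{\Phi^*}.$$
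By \eqref{proj} with $\lambda=\nu$, and since $s(\nu)=0$, the second term changes by
$$
\Delta_\mu^\top(\mu^+-\nu)-\tfrac12\|\Delta_\mu\|^2\leq\zeta\Delta_g^\top(\mu-\nu)+\zeta\Delta_g^\top\Delta_\mu-\zeta s(\mu^+)-\tfrac12\|\Delta_\mu\|^2.
$$
Add the two bounds and use $\zeta\Delta_g^\top\Delta_\mu\leq\zeta^2\|\Delta_g\|^2+\frac14\|\Delta_\mu\|^2$.
\end{proof}

\subsection{Stability of the Iterates}

We first define a compact set that does not depend on $\eta$. Fix $\mu^*\in\cM$, and let
$$F=F_{\mu^*},\qquad v=\Psi_{\mu^*}(X^0,\mu^0)+1,\qquad\mathcal{B}=\{\mu\geq0\mid\|\mu-\mu^*\|^2\leq2v\}.$$
By Lemma \ref{lem:coer}, there is $C_0$ such that $\Lambda:=U+C_0\geq(1+J)/2$ on $\cS\times\mathcal{B}$. There is also $C_1$ such that
\begin{equation}\label{growth}
\|g(X)-g^*\|^2\leq C_1F(X)(1+J(X)),\qquad\forall X\in\cS.
\end{equation}
Indeed, outside a large sublevel set of $J$, Lemma \ref{lem:coer} gives $F\geq(1+J)/4$ and $\|g-g^*\|\leq C(1+J)$. Inside it, \eqref{growth} follows from \eqref{qg} and the Lipschitz continuity of $g$. Writing $\Lambda^k=\Lambda(X^k,\mu^k)$, define
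$$\cK=\{X\in\cS\mid J(X)\leq2\Lambda^0e^{8C_1v}\}\times\mathcal{B}.$$
This set contains $(X^0,\mu^0)$. Let $\cK'$ be a compact neighborhood of $\cK$ in $\cS\times\R^q_+$. For small $\eta$, every step from $\cK$ lands in $\cK'$ and satisfies the hypotheses of Lemma \ref{lem:step}.

Choose $\kappa\geq1$ and $C_2$ such that, on $\cK'$, we have $\Phi^*\leq\kappa\Phi_X$ and $\|g(X)-g^*\|^2\leq C_2F_\nu(X)$ for all $\nu\in\cM$. The latter is possible because $X_\nu=X^*$ and the constant in \eqref{qg} does not depend on $\nu$. For any $\theta\geq0$, Lemma \ref{lem:step} shows that a step from $\cK$ satisfies
\begin{equation}\label{comb}
\begin{aligned}
(\Psi_\nu+\theta U)^+-(\Psi_\nu+\theta U)\leq{}&-\zeta\,[1-C_2(\zeta+\theta)]F_\nu(X^+)-\zeta s(\mu^+)\\
&-\tfrac14\|\Delta_\mu\|^2-\tfrac\eta2(\theta-\kappa\zeta)\|G\|^2_{\Phi_{X^+}}.
\end{aligned}
\end{equation}

Let $\eta$ be so small that each of $C_2(1+\kappa)\zeta$, $\kappa\zeta\max_{\cK'}|U|$ and $2C_1\zeta\max_{\cK'}F$ is at most $1/2$. Suppose that the iterates $0,\dots,k-1$ lie in $\cK$. Summing \eqref{comb} with $\nu=\mu^*$ and $\theta=\kappa\zeta$ gives
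$$\Psi_{\mu^*}(X^k,\mu^k)+\frac\zeta2\sum_{j=1}^kF(X^j)\leq v.$$
In particular, $\mu^k\in\mathcal{B}$. By \eqref{stepU} and \eqref{growth},
$$\Lambda^j\leq\Lambda^{j-1}+2C_1\zeta F(X^j)\Lambda^j,\qquad j=1,\dots,k.$$
Since $(1-t)^{-1}\leq e^{2t}$ on $[0,1/2]$, we obtain
$$J(X^k)\leq2\Lambda^k\leq2\Lambda^0\exp\Big(4C_1\zeta\sum_{j=1}^kF(X^j)\Big)\leq2\Lambda^0e^{8C_1v}.$$
By induction, all iterates lie in $\cK$.

\subsection{The Linear Rate}

Now let $\nu$ be the point of $\cM$ nearest to $\mu$. It stays bounded for $\mu\in\mathcal{B}$. We have
$$U=F_\nu(X)+(g(X)-g^*)^\top(\mu-\nu)+s(\mu).$$
On $\cK$, the first term lies in $[0,C\|X-X^*\|^2]$ by Lemma \ref{lem:diff}, and the second has modulus at most $C\|X-X^*\|d(\mu)$. We can therefore fix $0<\theta\leq1/(4C_2)$, independent of $\eta$, such that
$$\Psi:=\tfrac\tau2\|X-X^*\|^2_{\Phi^*}+\tfrac12d(\mu)^2+\theta U$$
satisfies on $\cK$
\begin{equation}\label{sandwich}
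\gamma(\|X-X^*\|^2+d(\mu)^2)\leq\Psi\leq C(\|X-X^*\|^2+d(\mu)^2+s(\mu)).
\end{equation}
Reduce $\bar\eta$ so that $\zeta\leq\theta/(2\kappa)$. Since $d(\mu^+)\leq\|\mu^+-\nu\|$, \eqref{comb} and \eqref{qg} give
$$\Psi^+-\Psi\leq-\gamma\zeta\mathcal{E},\qquad\mathcal{E}:=\|X^+-X^*\|^2+s(\mu^+)+\|\Delta_\mu\|^2+\|G\|^2.$$
By Lipschitz continuity,
$$\|G(X^*,\mu^+)\|\leq\|G\|+C(\|X^+-X^*\|+\eta\|G\|+\|\Delta_\mu\|).$$
As $s$ is bounded on $\mathcal{B}$, \eqref{eb} yields $d(\mu^+)^2\leq C\mathcal{E}$. Hence $\Psi^+\leq C\mathcal{E}$ by \eqref{sandwich}, and so $(1+\gamma\zeta)\Psi^+\leq\Psi$. Together with \eqref{sandwich}, this proves \eqref{rate}.

\section{Proof of Theorem \ref{th:small}}\label{ap:small}

Let $p=\cL(X,\mu)-D(\mu)\geq0$, $r=J^*-D(\mu)\geq0$ and $\Psi=p+r$. The set $\cK=\{\Psi\leq\Psi(X^0,\mu^0)+1\}$ is compact by Assumption \ref{as:slater} and Lemma \ref{lem:coer}. We may assume $\xi,\tau\leq1$. For small $\eta$, a step from $\cK$ then stays in a fixed compact subset of $\cS\times\R^q_+$, on which we take all constants.

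\emph{Primal step.} Each update satisfies $\langle\nabla_X\cL,\Gamma\rangle\geq\gamma\|G\|^2$ and $\|\Gamma\|\leq C\|G\|$. For small $\eta$, Taylor's formula, Young's inequality and Lemma \ref{lem:lip} give
\begin{equation}\label{primal}
\cL(X^+,\mu)-\cL(X,\mu)\leq-\gamma\eta p+C\eta\xi^2.
\end{equation}
By \eqref{qg}, it follows that $\|X^+-X_\mu\|^2\leq C(p+\xi^2)$. Let $\widehat g$ be the value used for $g(X^+)$, and let $z=\widehat g-g(X_\mu)$. Then $\|z\|^2\leq C(p+\xi^2)$.

\emph{Dual step.} Let $\Delta_\mu=\mu^+-\mu$. By \eqref{dual} and Lemma \ref{lem:lip}, for small $\zeta$ the dual step changes $\Psi$ by at most
\begin{align*}
(g(X^+)-2g(X_{\mu^+}))^\top\Delta_\mu&\leq-\widehat g^\top\Delta_\mu+(\xi+2\|z\|+C\|\Delta_\mu\|)\|\Delta_\mu\|\\
&\leq-\Big[\widehat g^\top\Delta_\mu-\frac{\|\Delta_\mu\|^2}{2\zeta}\Big]+C\zeta(p+\xi^2).
\end{align*}
The projected step maximizes the bracket over all increments that keep the multiplier non-negative. Compare it with $t(\nu-\mu)$, where $\nu\in\cM$ is nearest to $\mu$ and $t\in[0,1]$. Since $g(X_\mu)^\top(\nu-\mu)\geq r$ by \eqref{dual}, the bracket is at least
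$$tr-t\|z\|d(\mu)-\frac{t^2d(\mu)^2}{2\zeta}\geq tr-\frac{t^2d(\mu)^2}{\zeta}-\frac\zeta2\|z\|^2.$$
Lemma \ref{lem:eb} gives $d(\mu)^2\leq C_0r$. For $t=\zeta/(2C_0)$, the bracket is thus at least $\zeta r/(4C_0)-C\zeta(p+\xi^2)$.

\emph{Conclusion.} Adding \eqref{primal} and taking $\bar\tau$ small, we obtain
$$\Psi^+\leq\Psi-\gamma\eta p-\gamma\zeta r+C\zeta p+C\eta\xi^2\leq(1-\gamma\zeta)\Psi+C\eta\xi^2.$$
If $\xi^2/\tau$ is small enough, then $\cK$ is invariant and $\Psi(X^k,\mu^k)\leq C(e^{-\gamma\zeta k}+\xi^2/\tau)$. Finally, $d(\mu)^2\leq C_0r$ and
$$\|X-X^*\|\leq\|X-X_\mu\|+\|X_\mu-X_\nu\|\leq C(\sqrt p+d(\mu)),$$
which completes the proof.

\section{Proof of Theorem \ref{th:cycle}}\label{ap:cycle}

Near an orbit with $\mu>0$, the projection is inactive and \eqref{iter} is a consistent one-step discretization of \eqref{flow} with time step $\eta$. Started on the orbit, it therefore satisfies $X^{\lfloor t/\eta\rfloor}\to X(t)$ as $\eta\to0$. The bound \eqref{rate} would then give $\|X(t)-X^*\|^2\leq Ce^{-\gamma\tau t}$, which is impossible for a nonconstant periodic function.

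It remains to construct the orbits. One value of $\tau$ suffices: multiplying $c_1,\dots,c_q$ by $\sigma>0$ and dividing $\mu$ by $\sigma$ replaces $\tau$ by $\tau/\sigma^2$. Throughout, $\bar w=0$, $\ii=\sqrt{-1}$ and $\theta_j=2\pi j/3$ for $j=1,2,3$. We use
\begin{equation}\label{trig}
\sum_j\cos(t-\theta_j)e^{-\ii\theta_j}=\tfrac32e^{-\ii t},\qquad\sum_j\sin(t-\theta_j)e^{-\ii\theta_j}=\tfrac{3\ii}2e^{-\ii t}.
\end{equation}

\subsection{The GN Update}

Let $n=m=2$, $A=0$ and $B=Q=R=W=I$. Identify $\R^2$ with $\mathbb{C}$, and take the six convex costs
$$c_j=8\big(|u|^2-1+\re(e^{-\ii\theta_j}u^2)\big),\qquad c_{3+j}=\tfrac12(|u|^2-1)+8\sqrt{15}\,\re(e^{-\ii\theta_j}u).$$
The policy $X=0$ is strictly feasible. Put $f(u)=2|u|^2+\sum_{i=1}^6\mu_ic_i(u)$. At $K=0$, the proof of Lemma \ref{lem:diff} gives $G=[0,\nabla f(l)]$ and $H=\frac12\nabla^2f$. So $K$ stays zero and $H\dot l=-\nabla f(l)$. Consider
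$$l=e^{8\ii t},\qquad\mu_j=\tfrac23+\tfrac12\sin(16t-\theta_j),\qquad\mu_{3+j}=4+\sqrt{15}\sin(8t-\theta_j).$$
Then $\mu>0$ and $\dot\mu=g$. In the rotated coordinates $z_1+\ii z_2=e^{-8\ii t}u$, \eqref{trig} gives
$$f=24(z_1^2+z_2^2)-12z_1z_2-180z_2+\text{const}.$$
In these coordinates $l=(1,0)$ and $\dot l=(0,8)$, so $H\dot l=(-48,192)=-\nabla f(l)$. Thus \eqref{flow} holds with $\tau=1$.

\subsection{The PG Update}

\emph{Step 1: Two gains with opposite gradients.} Consider the single-input system of order five whose state matrix $A_0$ is the lower shift, whose input vector is $e_1$, and whose noise covariance is $I$. For a gain $k\in\R^5$, let
$$p_k(z)=\det(I-z(A_0-e_1k^\top))=1+k_1z+\dots+k_5z^5.$$
For stabilizing $k$, let $f(k)$ be the stationary mean of $\|x\|^2+u^2$, and let $\phi(k)=\sum_\lambda\operatorname{Arg}(1-\ii\lambda)$, summed over the closed-loop eigenvalues. Then $\phi(k)$ is an argument of $p_k(\ii)$, and it is continuous in $k$.

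Let $\varrho=\tan(\pi/5)<1$, and define stabilizing gains $k^\pm$ by $p_{k^\pm}(z)=(1\pm\varrho z)^5$. Then $\phi(k^\pm)=\pm\pi$ and $p_{k^+}(\ii)=p_{k^-}(\ii)$. Consider all stabilizing pairs $(k,k')$ such that $k-k'$ is a real multiple of $k^+-k^-$. They satisfy $p_k(\ii)=p_{k'}(\ii)$, so $\phi(k)-\phi(k')\in2\pi\mathbb{Z}$. The pairs with $\phi(k)-\phi(k')=2\pi$ thus form a nonempty, relatively open and closed subset.

By Lemma \ref{lem:coer}, $f(k)+f(k')$ attains its minimum on this subset. At a minimizer, put $\alpha=(k+k')/2$ and $\beta=(k-k')/2\neq0$. The first-order conditions are
\begin{equation}\label{opposite}
\psi:=\nabla f(k)=-\nabla f(k'),\qquad\beta^\top\psi=0.
\end{equation}

\emph{Step 2: A rotating family of gains.} Take two independent copies of the system, and regard them as the real and imaginary parts of a system with $x\in\mathbb{C}^5$ and $u\in\mathbb{C}$. Thus $n=10$ and $m=2$. All Lagrangians below are even in $l$, so $l$ stays zero and we omit it. Every real gain has the form $x\mapsto\alpha_1^\top x+\beta_1^\top\bar x$ with $\alpha_1,\beta_1\in\mathbb{C}^5$, where the bar denotes conjugation. We denote this gain by $(\alpha_1,\beta_1)$. The Frobenius inner product is $2\re(\alpha_1^{\sf H}\alpha_2+\beta_1^{\sf H}\beta_2)$.

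Let $K=(\alpha,\beta)=\operatorname{diag}(k^\top,k'^\top)$ and $c^\circ=\|x\|^2+|u|^2$. By \eqref{opposite}, the gradient of $\E_K[c^\circ]$ is $\operatorname{diag}(\psi^\top,-\psi^\top)=(0,\psi)$.

A real quadratic form in $(x,u)$ splits uniquely as $c=c_H+\re c_B$, where $c_H$ is Hermitian and $c_B$ is a complex quadratic form. We claim that the linear map
$$c\mapsto(\nabla_K\E_K[c],\ \re\E_K[c_B])$$
is onto. The form $(u+Kx)^\top Yx$, in real notation, has gradient $-Y\Sigma_K$, which is arbitrary. The form $|u+Kx|^2$ has zero gradient and zero mean. Its Hermitian part $|u+\alpha^\top x|^2+|\beta^\top\bar x|^2$ has positive mean, so $\re\E_K[c_B]<0$ for this form. This proves the claim.

Hence, for small $\epsilon>0$, there is a form $c=c^\circ+\mathcal{O}(\epsilon)$ with
$$\nabla_K\E_K[c]=(0,\psi-\ii\epsilon\beta),\qquad\E_K[c_B]=\ii\chi,\quad\chi\in\R.$$
Multiplying $(x,u)$ by $e^{\ii t/2}$ preserves the dynamics and the noise covariance. It acts isometrically on gains and maps $K$ to $K_t=(\alpha,e^{\ii t}\beta)$. Therefore
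$$\E_{K_t}[c_H]=\E_K[c_H],\qquad\E_{K_t}[c_B]=\ii\chi e^{\ii t}.$$
Differentiating $\E_{K_t}[c]$ at $t=0$ gives
$$-\chi=2\re\big((\ii\beta)^{\sf H}(\psi-\ii\epsilon\beta)\big)=-2\epsilon\|\beta\|^2,$$
so $\chi>0$. By the same symmetry, the stationary mean of $c^{(t)}=c_H+\re(e^{-\ii t}c_B)$ has gradient $(0,e^{\ii t}(\psi-\ii\epsilon\beta))$ at $K_t$.

\emph{Step 3: State coordinates.} Let $\omega=\epsilon\beta+\ii\psi$. By \eqref{opposite}, $\omega^{\sf H}\beta=\epsilon\|\beta\|^2>0$. Hence
$$M=\frac{\omega\omega^{\sf H}}{\epsilon\|\beta\|^2}+I-\frac{\beta\beta^{\sf H}}{\|\beta\|^2}$$
is Hermitian positive definite, and $-\ii M\beta=\psi-\ii\epsilon\beta$. Use $M^{-1/2}x$ as the new state. This multiplies the second component of a gain by $M^{1/2}$, and that of a gradient by $M^{-1/2}$. In the new coordinates, the gradient for $c^{(t)}$ at $K_t$ is
$$(0,-\ii e^{\ii t}M^{1/2}\beta)=-\dot K_t.$$

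\emph{Step 4: The constraints.} Let $c_0=c^\circ/2$ and, for $j=1,2,3$,
$$c_j=c_H-c_0+4\re(e^{-\ii\theta_j}c_B)-\E_K[c_H-c_0],\qquad\mu_j=\tfrac13+\tfrac16\cos(t-\theta_j)>0.$$
Assumption \ref{as:basic} holds, and the $c_j$ are convex for small $\epsilon$. By \eqref{trig}, $c_0+\sum_j\mu_jc_j$ equals $c^{(t)}$ up to a constant. Moreover,
$$g_j(K_t)=-4\chi\sin(t-\theta_j)=24\chi\,\dot\mu_j.$$
So $(K_t,\mu(t))$ solves \eqref{flow} with $\tau=1/(24\chi)$.

Finally, $c_H-c_0$ is the sum of $c^\circ/4$ and a convex form. By Lemma \ref{lem:coer} and \eqref{qg}, its stationary mean has a unique minimizer $\widetilde K$. Uniqueness makes $\widetilde K$ invariant under the rotations, so $\widetilde K\neq K$ and $\E_{\widetilde K}[c_B]=0$. Hence $g_j(\widetilde K)<0$ for all $j$, and Assumption \ref{as:slater} holds.

\section{Proof of Theorem \ref{th:upper}}\label{ap:upper}

\subsection{Proof of Lemma \ref{lem:eval}}

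The policies in $\mathcal{X}$ are uniformly exponentially stabilizing. By Minkowski's inequality, there are $C_0\geq1$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{fourth}
\E\|x_t\|^4\leq C_0(1+\lambda^t\|x\|^4)\qquad\text{if }x_0=x.
\end{equation}
Let $\kappa=1/(2e^4C_0)$, and choose $T_0$ with $\lambda^{T_0}\leq\kappa$. The claim on $x'$ then holds for any $b\geq C_0$.

Fix $i$. By \eqref{poisson},
$$\sum_{t=0}^{T-1}(c_i(x_t,u_t)-\E_X[c_i])=V_X(x_0)-V_X(x_T)+\sum_{t=1}^{T}\big(V_X(x_t)-\E[V_X(x_t)|x_{t-1}]\big).$$
The terms of the last sum are martingale differences. By \eqref{fourth}, a block average thus has mean square error at most $C_1(1+\|x\|^4)/T$.

Let $I$ be the indicator that this error exceeds $b/\sqrt T$, where $b^2\geq2e^4C_1/\kappa$. Put $\varphi(x)=1+\kappa\|x\|^4$. Chebyshev's inequality and \eqref{fourth} give
\begin{align*}
\E[e^{4I}\varphi(x_T)]&\leq1+e^4\,\mathbb{P}(I=1)+e^4\kappa\,\E\|x_T\|^4\\
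&\leq1+\tfrac\kappa2(1+\|x\|^4)+\tfrac12(1+\kappa\|x\|^4)\leq2\varphi(x).
\end{align*}
Let $S$ be the sum of these indicators over the $N$ blocks. The Markov property gives $\E[e^{4S}]\leq2^N\varphi(x)$, so $\mathbb{P}(S\geq N/2)\leq\varphi(x)e^{-N}$. If $S<N/2$, the median has error at most $b/\sqrt T$. A union bound over $i$ completes the proof.

\subsection{The Primal-dual Phase}

Fix $\eta$, $\zeta$ and $\cK$ as in Theorem \ref{th:small}. Let $\mathcal{X}\subset\cS$ be a compact neighborhood of the set of policies occurring in $\cK$. Call an evaluation \emph{accurate} if it meets the error bound of Lemma \ref{lem:eval}. Throughout, $\epsilon$ is sufficiently small.

With accurate evaluations, a central difference has error at most $C(\epsilon^{1/2}+\epsilon^{3/4}/\epsilon^{1/4})=\mathcal{O}(\sqrt\epsilon)$. The multipliers in $\cK$ are bounded. So, as long as all evaluations have been accurate, Theorem \ref{th:small} applies with $\xi=\mathcal{O}(\sqrt\epsilon)$, and the next policy to be evaluated lies in $\mathcal{X}$.

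Let $E_j$ be the event that all evaluations before the $j$th are accurate, and let $x^{(j)}$ be the state at which the $j$th starts. By Lemma \ref{lem:eval} and induction,
$$\E[\|x^{(j)}\|^4\mathbf{1}_{E_j}]\leq2b+\|x_0\|^4.$$
Hence an evaluation with $N'$ blocks is the first inaccurate one with probability at most $Ce^{-N'}$. The total failure probability is at most $C\bar k\epsilon\delta+C\delta/b_3$, which is below $\delta$ for large $b_3$. The number of steps is at most
$$C\bar kNT+C\epsilon^{-2}\log(b_3/\delta)\leq C\epsilon^{-2}\log(1/\delta).$$

\subsection{The Final Step}

Suppose that all evaluations are accurate. Since $e^{-\gamma\zeta\bar k}\leq\epsilon$, Theorem \ref{th:small} gives $\|\widehat X-X^*\|\leq C_2\sqrt\epsilon$. Set $b_1=C_2+1$. The ball $\|X-\widehat X\|\leq b_1\sqrt\epsilon$ lies in $\mathcal{X}$.

The values $\widehat v_i$ have error $\mathcal{O}(\epsilon)$, the gradients $\widehat\nabla_i$ have error $\mathcal{O}(\sqrt\epsilon)$, and the Taylor remainder on the ball is $\mathcal{O}(\epsilon)$. We can thus choose $b_2$ such that, on the ball,
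\begin{equation}\label{model}
|\ell_i(X)-\E_X[c_i]|\leq b_2\epsilon,\qquad i=0,\dots,q.
\end{equation}
In particular, every point admissible in the last line of Algorithm \ref{alg} is feasible for \eqref{prob}.

To find an admissible point, let $Z=(\widetilde X-X^*)\Phi_{\widetilde X}(\Phi^*)^{-1}$ and $t=4b_2\epsilon/a$. By \eqref{mfcq},
$$\langle\nabla g_i(X^*),Z\rangle=\langle G_i(X^*),\widetilde X-X^*\rangle_{\Phi_{\widetilde X}}\leq-a-g_i(X^*).$$
Therefore
$$g_i(X^*+tZ)\leq(1-t)g_i(X^*)-at+Ct^2\leq-2b_2\epsilon.$$
The point $X^*+tZ$ lies in the ball, and it is admissible by \eqref{model}. Hence $X^{\rm out}$ is feasible, and
$$J(X^{\rm out})\leq J(X^*+tZ)+2b_2\epsilon\leq J^*+C\epsilon.$$

\end{document}
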